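\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,times,cite}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Long-Range Dynamics of Lattice Fermions and Quantum Spins in Operator Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
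We consider fermions or quantum spins on $N$ lattice sites with both short-range and long-range, or mean-field, interactions. We show that an isometry intertwines their dynamics with a direct integral of self-consistent short-range dynamics, up to an error that vanishes in operator norm on local observables. No assumption is made on the initial state, and the model need not be translation-invariant. For models with finitely many order parameters the error is $O(N^{-1/2})$. This rate is optimal already for the BCS model, and it can fail for infinitely many order parameters. We also determine all representations in which every translation-invariant model has a thermodynamic limit. The theorem of Bru and de Siqueira Pedra on periodic states is a special case.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Bru and de Siqueira Pedra proved in \cite[Theorem 4.3]{BP} that the dynamics of lattice fermions with short- and long-range interactions has a thermodynamic limit in the GNS representation of any periodic state. The limit is $\sigma$-weak. It is a direct integral, over the ergodic components of the state, of the self-consistent short-range dynamics constructed in \cite{BPcl}. The model has to be translation-invariant, and its long-range part has to be built from interactions of a fixed finite range. We show that this direct integral structure is present at finite volume, in operator norm, and without these assumptions:

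\begin{itemize}
\item The initial state is arbitrary and may depend on the volume. Our estimates are uniform in the state.

\item Neither translation invariance nor finite range is needed. The only decay condition on interactions is $\sup_x\sum_{Z\ni x}|Z|\,\Vert\Phi_Z\Vert<\infty$.

\item For all models of \cite[Theorem 4.3]{BP}, and for any other model with finitely many order parameters, the error on $N$ sites up to time $T$ is at most $C\e^{CT}N^{-1/2}$. Examples show that the rate, the logarithmic time scale and the restriction on the order parameters are all unavoidable.

\item For translation-invariant models, we give necessary and sufficient conditions on a representation for the existence of the thermodynamic limit, both in the $\sigma$-weak and in the strong topology.
\end{itemize}

A basic example is the strong-coupling BCS Hamiltonian
\begin{equation}
H_L^{\mathrm{BCS}}\doteq-\frac1N\sum_{x,y\in\Lambda_L}b_x^*b_y\ ,\qquad b_x\doteq a_{x,\downarrow}a_{x,\uparrow}\ ,\quad N\doteq|\Lambda_L|\ ,  \label{BCS}
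\end{equation}
to which one may add hopping, a Hubbard repulsion and a bounded disordered potential. Mean-field theory replaces the average of the $b_y$ by its expectation value. The resulting evolution is non-linear in the state, so a general state must be split into components before it can be applied. For periodic states this is done by the ergodic decomposition. For an arbitrary state of a finite box a substitute is needed, and ours is a weak measurement of the order parameters.

The dependence of the limit dynamics on the representation goes back to Haag \cite{Haag}. Permutation-invariant models were analyzed by Thirring and Wehrl \cite{TW}, Hepp and Lieb \cite{HL}, B\'ona \cite{Bona}, and Duffield and Werner \cite{DW}. The last paper describes the limit of evolved local observables by operator-valued functions on a state space, and it is the model for Theorem \ref{thm limit} below. The commutative algebra of translation averages that we use there was studied, for spin chains, by Drago and van de Ven \cite{DV}. Bertini and Fagotti \cite{BF} derived self-consistent dynamics for clustering states of spin chains whose Hamiltonian contains products of extensive local operators. For collective open systems without short-range couplings, Carollo and Lesanovsky \cite{CL} bound the mean-field error for clustering states, and Carollo \cite{Carollo} recently treated superpositions and mixtures of such states. For general short- plus long-range models, \cite{BP} is the strongest earlier result that we know of.

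Our proof has the following steps:

\begin{itemize}
\item As in \cite[Section 5.5]{BP}, Duhamel's formula bounds the error in a given state by the fluctuations of the order parameters along the evolution. We control the commutators that arise by sums of oscillations, a device from the theory of interacting particle systems \cite{Liggett,Matsui}.

\item A Gaussian measurement of one space average with precision $N^{-1/2}$ hardly disturbs local observables. This is familiar from work on macroscopic observables \cite{Poulin} and on gentle measurements \cite{AR}. We need that precision at all times simultaneously, which involves a growing number of non-commuting observables.

\item We therefore measure the time \emph{increments} of the order parameters. The leading errors and disturbances then add in quadrature, and the total does not depend on the number of time steps.

\item Each outcome is close to an exact solution of the self-consistency equation. Taking the closest solution removes all reference to the initial state.
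\end{itemize}

The main results are Theorems \ref{thm main}, \ref{thm sharp}, \ref{thm limit} and \ref{thm rep}. Section \ref{sec alg} defines the models and Section \ref{sec self} the self-consistent dynamics. The results are stated in Section \ref{sec main} and proved in Section \ref{sec proofs}. We work with fermions; Remark \ref{rem spin} gives the change needed for quantum spins.

\begin{notation}\mbox{ }\newline
For a state $\rho$ we write $\Vert Y\Vert_\rho\doteq\rho(Y^*Y)^{1/2}$, so that $\Vert Y'Y\Vert_\rho\le\Vert Y'\Vert\Vert Y\Vert_\rho$. Time runs over an interval $[0,T]$. Other initial times and backward evolutions reduce to this case by shifting and reflecting time.
\end{notation}

\section{Algebraic Formulation\label{sec alg}}

\subsection{The CAR Algebra}

Fix $d\in\mathbb N$ and a finite spin set $\mathrm S$. Let $\U$ be the CAR $C^*$-algebra generated by the $a_{x,\mathrm s}$, $x\in\mathbb Z^d$, $\mathrm s\in\mathrm S$. We denote by $\U_\Lambda$ the subalgebra associated with $\Lambda\subseteq\mathbb Z^d$, by $\U^+$ the even subalgebra and by $\alpha_x$ the translations. Elements of $\U_\Lambda$ with $\Lambda$ finite are called local. The even translation-invariant states form a weak$^*$-compact metrizable set $E_1$.

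Let $\Lambda_L\doteq\{-L,\ldots,L\}^d$ and $N\doteq|\Lambda_L|$. We identify $\U_{\Lambda_L}$ with the algebra of all operators on the finite-dimensional Fock space $\mathcal H_L$.

\subsection{Short-Range Interactions}

An interaction is a family $\Phi_Z\in\U_Z\cap\U^+$ indexed by the non-empty finite sets $Z\subseteq\mathbb Z^d$. Adjoints are taken termwise. Set
\begin{equation*}
\Vert\Phi\Vert_r\doteq\sup_{x}\sum_{Z\ni x}|Z|^r\Vert\Phi_Z\Vert\ ,\qquad r=0,1,2\ .
\end{equation*}
Let $\W$ be the Banach space defined by $\Vert\cdot\Vert_1$, let $\B$ be its closed unit ball, and let $\W_1$ be the subspace of translation-invariant interactions. For $\Psi\in\W$ define
\begin{equation*}
U_L^\Psi\doteq\sum_{Z\subseteq\Lambda_L}\Psi_Z\ ,\qquad m^L_\Psi\doteq N^{-1}U_L^\Psi\ ,\qquad m_\Psi^\infty\doteq\sum_{Z\ni0}\frac{\Psi_Z}{|Z|}\ .
\end{equation*}
Both $m^L_\Psi$ and $m^\infty_\Psi$ have norm at most $\Vert\Psi\Vert_0$.

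A continuous family $H(t)$ of self-adjoint local elements generates automorphisms by $\partial_t\tau_{t,s}(A)=\tau_{t,s}(i[H(t),A])$ and $\tau_{s,s}(A)=A$. They satisfy $\partial_s\tau_{t,s}(A)=-i[H(s),\tau_{t,s}(A)]$ and $\tau_{t,s}^{-1}=\tau_{s,t}$. We abbreviate $\tau_t\doteq\tau_{t,0}$. For self-adjoint $\Theta\in C([0,T];\W)$, let $\tau^{L,\Theta}$ be generated by $U_L^{\Theta(t)}$. Its strong limit $\tau^{\infty,\Theta}$ exists, by Lemma \ref{lem LR} (iv).

\subsection{Long-Range Models}

Following \cite{BP}, a long-range model is a pair $\m=(\Phi,(\mathfrak a_n)_{n\in\mathbb N})$. Here $\Phi\in\W$ is self-adjoint, $\mathfrak a_n$ is a finite signed Radon measure on $\B^n$ that is invariant under $(\Psi_1,\ldots,\Psi_n)\mapsto(\Psi_n^*,\ldots,\Psi_1^*)$, and
\begin{equation*}
\Vert\m\Vert\doteq\Vert\Phi\Vert_1+\sum_n n^2|\mathfrak a_n|(\B^n)<\infty\ .
\end{equation*}
These models form a Banach space $\M$. The subspace $\M_1$ of translation-invariant models is defined by $\Phi\in\W_1$ and $\mathrm{supp}\,\mathfrak a_n\subseteq\W_1^n$. For $\m\in C([0,T];\M)$, the \emph{long-range dynamics} $\tau^L$ is generated by
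\begin{equation}
H_L(t)\doteq U_L^{\Phi(t)}+N\sum_n\int_{\B^n}m^L_{\Psi_1}\cdots m^L_{\Psi_n}\,\dd\mathfrak a_n(t)\ .  \label{H}
\end{equation}
The $m_\Psi^L$ occurring here are the order parameters. We weight them by the measures
\begin{equation*}
\nu_t\doteq\sum_n(n-1)\sum_{j=1}^n\big(j\text{-th marginal of }|\mathfrak a_n(t)|\big)\ ,\qquad\nu(\dd t,\dd\Psi)\doteq\nu_t(\dd\Psi)\,\dd t\ .
\end{equation*}
Then $\nu_t(\B)\le\Vert\m(t)\Vert$, and $\nu$ is a finite Radon measure on $[0,T]\times\B$. We say that $\m$ has \emph{rank} at most $k$ if all $\nu_t$ are supported in one $*$-invariant subspace of $\W$ of dimension $k$.

\begin{remark}[Relation to earlier classes of models]\label{rem class}\mbox{ }\newline
The norm used in \cite{BP} is $\sup_{x,y}\mathbf F(x,y)^{-1}\sum_{Z\ni x,y}\Vert\Phi_Z\Vert$, where $F\doteq\sup_x\sum_y\mathbf F(x,y)<\infty$. It dominates $F^{-1}\Vert\Phi\Vert_1$. Dividing each $\Psi_j$ by $F$ and multiplying $\mathfrak a_n$ by $F^n$ therefore maps the models of \cite{BP} continuously into $\M$, without changing (\ref{H}). The resulting measures are Radon because $\W_1$ is separable. The models of \cite[Theorem 4.3]{BP} take values in $\M_1$ and have finite rank, since translation-invariant interactions of a given range form a finite-dimensional space.
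\end{remark}

\section{Self-Consistent Short-Range Dynamics\label{sec self}}

Fix $\m\in C([0,T];\M)$. The approximating interactions of \cite{BPcl,BP} depend on a state only through the values of the order parameters, so we take these values as the unknown.

\begin{definition}[Fields and approximating interactions]\mbox{ }\newline
A field is a norm-continuous path $(\zeta_t)_{t\in[0,T]}$ in the unit ball of the dual of $\W$ such that $\zeta_t(\Psi^*)=\overline{\zeta_t(\Psi)}$. Its approximating interaction is
\begin{equation*}
\Theta^\zeta(t)\doteq\Phi(t)+\sum_n\int_{\B^n}\sum_{j=1}^n\Psi_j\prod_{l\ne j}\zeta_t(\Psi_l)\,\dd\mathfrak a_n(t)\ .
\end{equation*}
For $L\in\mathbb N\cup\{\infty\}$ we write $\sigma^{L,\zeta}\doteq\tau^{L,\Theta^\zeta}$.
\end{definition}

The interaction $\Theta^\zeta$ is self-adjoint and continuous in time, and
\begin{equation}
\Vert\Theta^\zeta(t)\Vert_1\le\Vert\m(t)\Vert\ ,\qquad\Vert\Theta^\zeta(t)-\Theta^{\zeta'}(t)\Vert_1\le\int|\zeta_t-\zeta_t'|\,\dd\nu_t\ .  \label{Theta}
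\end{equation}

\begin{proposition}[Self-consistency equation]\label{prop self}\mbox{ }\newline
Let $L\in\mathbb N\cup\{\infty\}$ and let $\omega$ be a state on $\U_{\Lambda_L}$, where $\Lambda_\infty\doteq\mathbb Z^d$. There is a unique field $\zeta=\zeta^{L,\omega}$ with
\begin{equation}
\zeta_t(\Psi)=\omega\big(\sigma_t^{L,\zeta}(m_\Psi^L)\big)\ ,\qquad t\in[0,T],\ \Psi\in\W\ .  \label{self}
\end{equation}
Write $\sigma^{L,\omega}$ for the corresponding dynamics. The maps $\omega\mapsto\zeta^{L,\omega}\in L^1(\nu)$ and $\omega\mapsto\sigma_t^{L,\omega}(A)\in\U$ are weak$^*$-to-norm continuous.
\end{proposition}

For $L=\infty$, Equation (\ref{self}) is the one solved in \cite[Theorem 6.5]{BPcl} under the finite-range assumption.

\section{Long-Range Dynamics\label{sec main}}

\subsection{Direct Integral Decomposition at Finite Volume}

\begin{definition}[Instruments]\mbox{ }\newline
An instrument in $\Lambda_L$ is a measurable family $K_\xi\in\U_{\Lambda_L}\cap\U^+$, over a $\sigma$-finite measure space $(\Xi,\dd\xi)$, with $\int K_\xi^*K_\xi\,\dd\xi=1$. It defines an isometry $V:\mathcal H_L\to L^2(\Xi;\mathcal H_L)$ by $(V\psi)(\xi)\doteq K_\xi\psi$. For a state $\rho$ on $\U_{\Lambda_L}$, the law of the outcome and the conditional states are
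\begin{equation*}
\mathbb P_\rho(\dd\xi)\doteq\rho(K_\xi^*K_\xi)\,\dd\xi\ ,\qquad\rho_\xi\doteq\rho(K_\xi^*\,\cdot\,K_\xi)/\rho(K_\xi^*K_\xi)\ ,
\end{equation*}
with $\rho_\xi\doteq\rho$ when the denominator vanishes.
\end{definition}

For a measurable family $F_\xi\in\U_{\Lambda_L}$, we write $F_\xi V$ for $(\int^\oplus F_\xi\,\dd\xi)V$. Then
\begin{equation}
\Vert F_\xi V\Vert_\rho^2=\int\Vert F_\xi\Vert_{\rho_\xi}^2\,\mathbb P_\rho(\dd\xi)\ ,\qquad\Vert F_\xi V\Vert=\sup_\rho\Vert F_\xi V\Vert_\rho\ .  \label{cond}
\end{equation}
The main result of the paper is the following.

\begin{theorem}[Long-range dynamics in operator norm]\label{thm main}\mbox{ }\newline
There is a constant $C$, depending only on $|\mathrm S|$, with the following property. Let $\m\in C([0,T];\M)$ with $\sup_t\Vert\m(t)\Vert\le\mu$, let $L\in\mathbb N$, and let $\mathcal E\subseteq\W$ be a $*$-invariant subspace of finite dimension $k\ge1$. Set
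\begin{equation}
\varepsilon\doteq C\e^{C\mu T}\left(\frac{k^2}{\sqrt N}+\int\mathrm{dist}(\Psi,\mathcal E\cap\B)\,\nu(\dd t,\dd\Psi)\right)\ .  \label{eps}
\end{equation}
Then there are an instrument in $\Lambda_L$ and a measurable family of states $\omega_\xi$, taking finitely many values, such that for all $t\in[0,T]$, $\Lambda\subseteq\Lambda_L$ and $A\in\U_\Lambda$:\newline
\emph{(i)} In operator norm,
\begin{equation*}
\Big\Vert V\tau_t^L(A)-\Big(\int^\oplus\sigma_t^{L,\omega_\xi}(A)\,\dd\xi\Big)V\Big\Vert\le\varepsilon\,|\Lambda|\,\Vert A\Vert\ .
\end{equation*}
\emph{(ii)} For every state $\rho$ on $\U_{\Lambda_L}$,
\begin{equation*}
\Big\Vert V\tau_t^L(A)-\Big(\int^\oplus\sigma_t^{L,\rho_\xi}(A)\,\dd\xi\Big)V\Big\Vert_\rho\le\varepsilon\,|\Lambda|\,\Vert A\Vert\ .
\end{equation*}
If $\m$ has rank at most $k$, one can take $\varepsilon=Ck^2\e^{C\mu T}N^{-1/2}$. For every $\m$, one can choose $\mathcal E=\mathcal E_L$ so that $\varepsilon\to0$ as $L\to\infty$.
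\end{theorem}

At $t=0$ the theorem says that $V$ almost commutes with local observables. By (ii), every state is locally close to a mixture of states, each of which follows its own self-consistent evolution:
\begin{equation*}
\Big|\rho\big(\tau_t^L(A)\big)-\int\rho_\xi\big(\sigma_t^{L,\rho_\xi}(A)\big)\,\mathbb P_\rho(\dd\xi)\Big|\le\varepsilon\,|\Lambda|\,\Vert A\Vert\ .
\end{equation*}
Assertion (i) passes to products $\tau^L_{t_1}(A_1)\cdots\tau^L_{t_n}(A_n)$, so it also describes all time correlation functions, uniformly in the state. For finite rank, the error vanishes up to times $T=\kappa\ln N$ with $\kappa<(2C\mu)^{-1}$. The instrument depends on $\m$, $T$, $L$ and $\mathcal E$, but not on $\rho$, $t$ or $A$.

\subsection{Optimality}

We state lower bounds for a property that is weaker than either assertion of Theorem \ref{thm main}. Let $\varepsilon_L^*(\m,T)$ be the infimum of all $\varepsilon$ for which some instrument in $\Lambda_L$ has the following property: for each state $\rho$ there is a measurable family of states $\omega_\xi$ with
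\begin{equation}
\Vert V\tau^L_t(A)-\sigma_t^{L,\omega_\xi}(A)V\Vert_\rho\le\varepsilon|\Lambda|\Vert A\Vert\ ,\qquad t\in[0,T],\ \Lambda\subseteq\Lambda_L,\ A\in\U_\Lambda\ .  \label{weak}
\end{equation}

\begin{theorem}[Optimality of the decomposition]\label{thm sharp}\mbox{ }\newline
Let $\mathrm S=\{\uparrow,\downarrow\}$.\newline
\emph{(i)} For the BCS model (\ref{BCS}), which has rank two, and all $t\in[0,T]$,
\begin{equation*}
\varepsilon_L^*(\m,T)\ge\frac{|\sin(t/2)|}{3}\,\frac{\sqrt{N-1}}{N}\ .
\end{equation*}
\emph{(ii)} For each $L$ with $N\ge16$ there are $T\le\log_2N+3$ and a model of rank two with $\sup_t\Vert\m(t)\Vert\le4\pi$ and $\varepsilon_L^*(\m,T)\ge1/2$.\newline
\emph{(iii)} There is a time-independent $\m\in\M$ with $\limsup_{L}N^{2/5}(\ln N)^2\,\varepsilon_L^*(\m,1)>0$.
\end{theorem}

The model in (ii) depends on $L$, so it limits the time scale of estimates that, like (\ref{eps}), involve only the norm and the rank. The models in (ii) and (iii) use the generality of $\M$ and are not translation-invariant. We do not know whether the rate $N^{-1/2}$ holds for all translation-invariant models of infinite rank.

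\subsection{Thermodynamic Limit}

Let $\m\in C([0,T];\M_1)$. By Proposition \ref{prop self}, each $A\in\U$ defines an element
\begin{equation*}
\mathfrak T_t(A)\in C(E_1;\U)\ ,\qquad[\mathfrak T_t(A)](\omega)\doteq\sigma_t^{\infty,\omega}(A)\ .
\end{equation*}
Put $M_L(B)\doteq N^{-1}\sum_{x\in\Lambda_L}\alpha_x(B)$. A \emph{polynomial} $f\in C(E_1;\U)$ and its finite-volume version are finite sums
\begin{equation*}
f(\omega)=\sum_jA_j\,\omega(B_{j,1})\cdots\omega(B_{j,n_j})\ ,\qquad f_L\doteq\sum_jA_j\,M_L(B_{j,1})\cdots M_L(B_{j,n_j})\ ,
\end{equation*}
with $A_j\in\U$ and $B_{j,l}\in\U^+$. Polynomials are dense in $C(E_1;\U)$, by the Stone--Weierstrass theorem and partitions of unity.

\begin{theorem}[Thermodynamic limit in norm]\label{thm limit}\mbox{ }\newline
For all $\m\in C([0,T];\M_1)$, $t\in[0,T]$, $A\in\U$ and all polynomials $f$,
\begin{equation*}
\limsup_{L\to\infty}\Vert\tau_t^L(A)-f_L\Vert\le\max_{\omega\in E_1}\Vert\sigma_t^{\infty,\omega}(A)-f(\omega)\Vert\ .
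\end{equation*}
\end{theorem}

This statement involves no representation. It reduces the existence of the limit in a given representation to a question about space averages.

\begin{theorem}[Representations admitting the long-range dynamics]\label{thm rep}\mbox{ }\newline
Let $\pi$ be a unital representation of $\U$.\newline
\emph{(i)} The sequence $\pi(\tau_t^L(A))$ converges $\sigma$-weakly for all $\m\in C([0,T];\M_1)$, $t\in[0,T]$ and $A\in\U$ iff $\pi(M_L(B_1)\cdots M_L(B_n))$ converges $\sigma$-weakly for all $n$ and all $B_1,\ldots,B_n\in\U^+$. In this case $f\mapsto\lim_L\pi(f_L)$ extends to a linear contraction $\Pi$ on $C(E_1;\U)$ and, uniformly in $t$,
\begin{equation}
\lim_{L\to\infty}\pi\big(\tau_t^L(A)\big)=\Pi\big(\mathfrak T_t(A)\big)\ .  \label{limit}
\end{equation}
\emph{(ii)} The sequence converges strongly for all $\m$, $t$ and $A$ iff $\pi(M_L(B))$ converges strongly for all $B\in\U^+$. In this case $\Pi$ is a representation extending $\pi$, and (\ref{limit}) holds strongly, uniformly in $t$.
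\end{theorem}

\begin{corollary}[Periodic states]\label{cor per}\mbox{ }\newline
In the GNS representation of a periodic state, (\ref{limit}) holds strongly for all $\m\in C([0,T];\M_1)$. For the models of \cite[Theorem 4.3]{BP}, the limit is the one given there.
\end{corollary}

Periodicity is far from necessary. Consider a state with fixed occupation numbers. The variance of $M_L(B)$ tends to zero in it. Hence (ii) applies whenever every finite pattern has a limiting frequency, as for a planar domain wall or almost every i.i.d.\ configuration. Some condition is needed, however: if the shells $\Lambda_{(j+1)!}\setminus\Lambda_{j!}$ are alternately full and empty, the density has no limit and the condition in (i) fails.

\section{Technical Proofs\label{sec proofs}}

Except in Section \ref{sec lower}, we rescale time so that $\sup_t\Vert\m(t)\Vert\le\mu=1$. This preserves $\mu T$ and the integral in (\ref{eps}). We set $q\doteq2|\mathrm S|$ and $c\doteq6q^2$. The symbol $\lesssim$ denotes an inequality up to a factor $C\e^{CT}$, with $C$ depending only on $q$. The index $L$ is dropped while $L$ is fixed.

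\subsection{Commutator Estimates}

Let $\gamma_p$ run over the Majorana generators $a_{x,\mathrm s}+a_{x,\mathrm s}^*$ and $i(a_{x,\mathrm s}-a_{x,\mathrm s}^*)$. There are $q$ of them at each site, and $p\in Z$ means that the site of $\gamma_p$ lies in $Z$. Let $\theta_p$ be the automorphism that reverses the sign of $\gamma_p$ and fixes the other generators. The $\theta_p$ commute, and they preserve $\U^+$ and each $\U_Z$. With $\nabla_pB\doteq B-\theta_p(B)$, define for local $B$
\begin{equation*}
\D_1(B)\doteq\sum_p\Vert\nabla_pB\Vert\ ,\qquad\D_2(B)\doteq\sum_{p,p'}\Vert\nabla_{p'}\nabla_pB\Vert\ ,\qquad\D\doteq\D_1+N^{-1/2}\D_2\ .
\end{equation*}
For $B\in\U_Z$ we have $\D_r(B)\le(2q|Z|)^r\Vert B\Vert$. Since $\sum_{Z\subseteq\Lambda_L}|Z|^{r}\Vert\Psi_Z\Vert\le N\Vert\Psi\Vert_{r-1}$, it follows that
\begin{equation}
\D(m_\Psi)\le c\quad(\Psi\in\B)\ ,\qquad\D(A)\le c|\Lambda|\Vert A\Vert\quad(A\in\U_\Lambda,\ |\Lambda|\le\sqrt N)\ .  \label{Dm}
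\end{equation}
The element $\prod_{p\in Z}\frac12(1+\theta_p)(B)$ belongs to $\U_{\mathbb Z^d\setminus Z}$ and is within $\frac12\sum_{p\in Z}\Vert\nabla_pB\Vert$ of $B$. Therefore
\begin{equation}
\Vert[Y,B]\Vert\le\Vert Y\Vert\sum_{p\in Z}\Vert\nabla_pB\Vert\ ,\qquad Y\in\U_Z\cap\U^+\ .  \label{basic}
\end{equation}

\begin{remark}[Quantum spins]\label{rem spin}\mbox{ }\newline
For spins of dimension $n\geq2$, put $\U^+=\U$ and let the $\theta_p$ be the conjugations by the $q=n^2$ Weyl unitaries of each site. They have all the properties above, and the proofs of Theorems \ref{thm main}, \ref{thm limit} and \ref{thm rep} apply unchanged.
\end{remark}

\begin{lemma}[Propagation of oscillations]\label{lem LR}\mbox{ }\newline
Let $\Lambda$ be finite, $B$ local and $H\doteq\sum_{Z\subseteq\Lambda}\Theta_Z$.\newline
\emph{(i)} $\Vert[H,B]\Vert\le\Vert\Theta\Vert_0\D_1(B)$ and $\D_1([H,B])\le\Vert\Theta\Vert_0\D_2(B)+2q\Vert\Theta\Vert_1\D_1(B)$.\newline
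Now let $\Theta,\Theta'\in C([0,T];\B)$ be self-adjoint, and let $\tau,\tau'$ be the dynamics they generate in $\Lambda$.\newline
\emph{(ii)} $\D_1(\tau_{t,s}(B))\le\e^{c|t-s|}\D_1(B)$. The same bound holds for $\D$ if $\Theta_Z=0$ whenever $|Z|>\sqrt N$.\newline
\emph{(iii)} $\Vert\tau_t(B)-\tau_t'(B)\Vert\le\D_1(B)\int_0^t\e^{c(t-u)}\Vert\Theta(u)-\Theta'(u)\Vert_0\,\dd u$.\newline
\emph{(iv)} $\tau_{t,s}$ converges strongly along the net of all finite sets $\Lambda$.
\end{lemma}

\begin{proof}
The first bound in (i) follows from (\ref{basic}). The element $\nabla_p\Theta_Z$ lies in $\U_Z\cap\U^+$, has norm at most $2\Vert\Theta_Z\Vert$, and vanishes unless $p\in Z$. So (\ref{basic}) also gives
\begin{equation}
\sum_p\Vert[\nabla_pH,B]\Vert\le2q\Vert\Theta\Vert_1\D_1(B)\ ,\qquad\sum_{p,p'}\Vert[\nabla_{p'}\nabla_pH,B]\Vert\le4q^2\Vert\Theta\Vert_2\D_1(B)\ .  \label{sums}
\end{equation}
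These bounds are unchanged if some $\theta_p$ is applied to the interaction. Moreover,
\begin{align}
\nabla_p[H,B]&=[\theta_pH,\nabla_pB]+[\nabla_pH,B]\ ,  \label{L1}\\
\nabla_{p'}\nabla_p[H,B]&=[\theta_{p'}\theta_pH,\nabla_{p'}\nabla_pB]+[\nabla_{p'}\theta_pH,\nabla_pB]+[\nabla_p\theta_{p'}H,\nabla_{p'}B]+[\nabla_{p'}\nabla_pH,B]\ .  \label{L2}
\end{align}
Summing (\ref{L1}) over $p$ completes the proof of (i).

Apply (\ref{L1})--(\ref{L2}) to the equation $\partial_sB(s)=-i[H(s),B(s)]$ for $B(s)\doteq\tau_{t,s}(B)$. In each identity the first term on the right generates an isometric evolution. Variation of constants and (\ref{sums}) thus yield, with integrals over the interval between $s$ and $t$,
\begin{align*}
\D_1(B(s))&\le\D_1(B)+2q\int\D_1(B(u))\,\dd u\ ,\\
\D_2(B(s))&\le\D_2(B)+\int\big(4q\,\D_2(B(u))+4q^2\Vert\Theta(u)\Vert_2\D_1(B(u))\big)\,\dd u\ .
\end{align*}
Under the additional assumption in (ii) we have $\Vert\Theta(u)\Vert_2\le\sqrt N$. Gronwall's inequality now proves (ii). Assertion (iii) follows from (i), (ii) and Duhamel's formula
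\begin{equation}
\tau_t(B)-\tau'_t(B)=\int_0^t\tau_u\big(i[H(u)-H'(u),\tau'_{t,u}(B)]\big)\,\dd u\ .  \label{Duhamel}
\end{equation}

For (iv) let $s\le t$; the other case is symmetric. Before summation over $p$, the argument above shows that $g_p(s)\doteq\Vert\nabla_pB(s)\Vert$ satisfies $g(s)\le g(t)+\int_s^t\mathsf K(u)g(u)\,\dd u$ componentwise. Here $\mathsf K_{pp'}(u)\doteq2\sum_{Z\ni p,p'}\Vert\Theta_Z(u)\Vert$ has norm at most $2q$ on $\ell^1$. Iteration gives $g(s)\le G(s)$ with $G\in C([0,t];\ell^1)$ independent of $\Lambda$. By Duhamel's formula and (\ref{basic}), enlarging $\Lambda$ changes $\tau_{t,s}(B)$ by at most
\begin{equation*}
\int_s^t\sum_pG_p(u)\sum_{Z\ni p,\ Z\nsubseteq\Lambda}\Vert\Theta_Z(u)\Vert\,\dd u\ .
\end{equation*}
This decreases to zero as $\Lambda\uparrow\mathbb Z^d$, by dominated convergence.
\end{proof}

We write $\tilde\Theta$ for the interaction obtained from $\Theta$ by deleting the terms with $|Z|>\sqrt N$. It satisfies
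\begin{equation}
\Vert\Theta-\tilde\Theta\Vert_0\le N^{-1/2}\Vert\Theta\Vert_1\ .  \label{trunc}
\end{equation}

Lemma \ref{lem LR} (i)--(iii) also applies to the long-range dynamics. Indeed, as in \cite[Lemma 5.7]{BP}, we have $H_L=U_L^\Gamma$ with
\begin{equation*}
\Gamma_Z\doteq\Phi_Z+\sum_nN^{1-n}\int\sum_{Z_1\cup\cdots\cup Z_n=Z}\Psi_{1,Z_1}\cdots\Psi_{n,Z_n}\,\dd\mathfrak a_n
\end{equation*}
for $Z\subseteq\Lambda_L$, and $\Gamma_Z\doteq0$ otherwise. Use $\mathbf 1[x\in Z]\,|Z|\le\sum_{j,l}\mathbf 1[x\in Z_j]\,|Z_l|$. For each of the $n^2$ pairs $(j,l)$, the sum of $\mathbf 1[x\in Z_j]\,|Z_l|\prod_r\Vert\Psi_{r,Z_r}\Vert$ over $Z_1,\ldots,Z_n\subseteq\Lambda_L$ is at most $N^{n-1}$. Hence
\begin{equation}
\Vert\Gamma(t)\Vert_1\le\Vert\m(t)\Vert\ .  \label{Gamma}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop self}]
Apply Lemma \ref{lem LR} to each term of $m_\Psi^L$, $\Psi\in\B$, and pass to the limit if $L=\infty$. This shows that $t\mapsto\sigma_t^\zeta(m_\Psi)$ is $c$-Lipschitz and, with (\ref{Theta}), that
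\begin{equation*}
\Vert\sigma_t^\zeta(m_\Psi)-\sigma_t^{\zeta'}(m_\Psi)\Vert\le c\,\e^{cT}\int_0^t\int|\zeta_u-\zeta'_u|\,\dd\nu_u\,\dd u\ .
\end{equation*}
So the right-hand side of (\ref{self}) defines a map of the complete metric space of fields into itself, and a power of this map is a contraction. This gives existence and uniqueness. If $\omega_j\to\omega$, then $e_j(t)\doteq\int|\zeta_t^{\omega_j}-\zeta_t^\omega|\,\dd\nu_t$ satisfies
\begin{equation*}
e_j(t)\le\int\big|(\omega_j-\omega)(\sigma_t^\omega(m_\Psi))\big|\,\nu_t(\dd\Psi)+c\,\e^{cT}\int_0^te_j(u)\,\dd u\ .
\end{equation*}
Dominated convergence and Gronwall's inequality give $\int_0^Te_j\to0$. The continuity of $\sigma_t^\omega(A)$ then follows from (\ref{Theta}), Lemma \ref{lem LR} (iii) and the density of local elements.
\end{proof}

\subsection{Comparison of the Two Dynamics in a Given State}

Fix $L\in\mathbb N$. From now on $\tau$ is the long-range dynamics. For a state $\omega$ and a function $z\in L^1(\nu)$, for instance a field, set
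\begin{equation*}
\mathcal R(\omega,z)\doteq\int\Vert\tau_u(m_\Psi)-z_u(\Psi)\Vert_\omega\,\nu(\dd u,\dd\Psi)\ .
\end{equation*}
The triangle inequality gives
\begin{equation}
|\mathcal R(\omega,z)-\mathcal R(\omega,z')|\le\Vert z-z'\Vert_{L^1(\nu)}\le\mathcal R(\omega,z)+\mathcal R(\omega,z')\ .  \label{triangle}
\end{equation}

\begin{proposition}[Error in terms of fluctuations]\label{prop state}\mbox{ }\newline
For all states $\omega$, fields $\zeta$, functions $z\in L^1(\nu)$, times $t\in[0,T]$ and $A\in\U_{\Lambda_L}$:\newline
\emph{(i)} $\Vert\tau_t(A)-\sigma_t^\zeta(A)\Vert_\omega\lesssim\D(A)\big(N^{-1/2}+\mathcal R(\omega,\zeta)\big)$.\newline
\emph{(ii)} $\mathcal R(\omega,\zeta)\lesssim N^{-1/2}+\int\Vert\sigma^\zeta_u(m_\Psi)-\zeta_u(\Psi)\Vert_\omega\,\nu(\dd u,\dd\Psi)$.\newline
\emph{(iii)} $\mathcal R(\omega,\zeta^\omega)\lesssim N^{-1/2}+\mathcal R(\omega,z)$.
\end{proposition}

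\begin{proof}
Take $\Psi_1,\ldots,\Psi_n\in\B$ and $B\in\U_{\Lambda_L}$. Put $m_j\doteq m_{\Psi_j}$ and $C_j\doteq[U^{\Psi_j},B]$. Then
\begin{equation*}
N[m_1\cdots m_n,B]=\sum_jm_1\cdots m_{j-1}\,C_j\,m_{j+1}\cdots m_n\ .
\end{equation*}
By Lemma \ref{lem LR} (i), $\Vert C_j\Vert\le\D_1(B)$ and $\Vert[m_l,C_j]\Vert\le N^{-1}\D_1(C_j)\le2qN^{-1/2}\D(B)$. So we can move every $C_j$ to the left at a total cost $2qn^2N^{-1/2}\D(B)$. For numbers $|z_l|\le1$ and any state $\omega'$, replacing the factors one at a time from the right gives
\begin{equation}
\Big\Vert\prod_{l\ne j}m_l-\prod_{l\ne j}z_l\Big\Vert_{\omega'}\le\sum_{l\ne j}\Vert m_l-z_l\Vert_{\omega'}\ .  \label{telescope}
\end{equation}
Choose $\omega'=\omega\circ\tau_u$ and $z_l=\zeta_u(\Psi_l)$, and put $r(u)\doteq\int\Vert\tau_u(m_\Psi)-\zeta_u(\Psi)\Vert_\omega\,\nu_u(\dd\Psi)$. By the definition of $\nu_u$,
\begin{equation*}
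\big\Vert\tau_u\big([H(u)-U^{\Theta^\zeta(u)},B]\big)\big\Vert_\omega\le\D(B)\big(r(u)+2qN^{-1/2}\big)\ .
\end{equation*}

Let $\tilde\sigma$ be generated by $\tilde\Theta^\zeta$. Compare $\tau$ with $\tilde\sigma$ by (\ref{Duhamel}), using the last bound for $B=\tilde\sigma_{t,u}(A)$. By Lemma \ref{lem LR} (ii), $\D(B)\le\e^{c(t-u)}\D(A)$. By (\ref{trunc}), the truncation adds at most $N^{-1/2}\D(B)$ to the integrand. Then compare $\tilde\sigma$ with $\sigma^\zeta$ by Lemma \ref{lem LR} (iii). Since $2q+2\le c$, the result is
\begin{equation}
\Vert\tau_t(A)-\sigma_t^\zeta(A)\Vert_\omega\le\D(A)\,I(t)\ ,\qquad I(t)\doteq\int_0^t\e^{c(t-u)}\big(r(u)+cN^{-1/2}\big)\,\dd u\ .  \label{I}
\end{equation}
This proves (i).

Suppose that $r\le v+cI$ for some function $v\ge0$. Then $I'\le2cI+v+cN^{-1/2}$, and Gronwall's inequality gives $\mathcal R(\omega,\zeta)=\int_0^Tr\lesssim N^{-1/2}+\int_0^Tv$. By (\ref{I}) and (\ref{Dm}),
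\begin{equation*}
\Vert\tau_u(m_\Psi)-\sigma_u^\zeta(m_\Psi)\Vert_\omega\le cI(u)\ ,\qquad\Psi\in\B\ .
\end{equation*}
As $\nu_u(\B)\le1$, we may take $v(u)=\int\Vert\sigma^\zeta_u(m_\Psi)-\zeta_u(\Psi)\Vert_\omega\,\dd\nu_u$, which proves (ii). If $\zeta=\zeta^\omega$, the same bound and (\ref{self}) give $|\omega(\tau_u(m_\Psi))-\zeta_u(\Psi)|\le cI(u)$. We may then take $v(u)=\int\Vert\tau_u(m_\Psi)-\omega(\tau_u(m_\Psi))\Vert_\omega\,\dd\nu_u$. The number $z=\omega(Y)$ minimizes $\Vert Y-z\Vert_\omega$, so $\int_0^Tv\le\mathcal R(\omega,z)$. This proves (iii).
\end{proof}

\subsection{Successive Gaussian Measurements}

Let $g(x)\doteq(2\pi)^{-1/4}\e^{-x^2/4}$. Even self-adjoint elements $X_1,\ldots,X_n\in\U_{\Lambda_L}$ define an instrument
\begin{equation}
K_\xi\doteq g(\xi_n-X_n)\cdots g(\xi_1-X_1)\ ,\qquad\xi\in\mathbb R^n\ .  \label{K}
\end{equation}
The next lemma bounds both its disturbance (when $\beta=0$) and its inaccuracy (when $B_0=0$).

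\begin{lemma}[Accuracy and disturbance]\label{lem meas}\mbox{ }\newline
Let $B_0\in\U_{\Lambda_L}$, $\beta\in\mathbb R^n$ and $B_j\doteq B_0+\sum_{l\le j}\beta_lX_l$. Then
\begin{equation*}
\Vert(B_n-\beta\cdot\xi)V-VB_0\Vert\le\Big(\sum_j\big(|\beta_j|+\tfrac12\Vert[X_j,B_{j-1}]\Vert\big)^2\Big)^{1/2}+\frac18\sum_j\Vert[X_j,[X_j,B_{j-1}]]\Vert\ .
\end{equation*}
\end{lemma}

\begin{proof}
Let $V_j$ be the isometry $\psi\mapsto g(\xi_j-X_j)\psi$. The spectral theorem gives $\Vert(\xi_j-X_j)V_j\Vert=1$ and $V_j^*(\xi_j-X_j)V_j=0$. After Fourier transformation, $V_j\psi$ becomes $\hat g(v)\e^{-ivX_j}\psi$, where $|\hat g|^2$ is the centered Gaussian density of variance $1/4$. Taylor's formula for $\e^{ivX_j}B\e^{-ivX_j}$ thus yields
\begin{equation*}
\Vert BV_j-V_jB\Vert\le\tfrac12\Vert[X_j,B]\Vert\ ,\qquad\Vert V_j^*BV_j-B\Vert\le\tfrac18\Vert[X_j,[X_j,B]]\Vert\ .
\end{equation*}
Hence $G_j\doteq B_{j-1}V_j-V_jB_{j-1}-\beta_j(\xi_j-X_j)V_j$ satisfies
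\begin{equation*}
\Vert G_j\Vert\le|\beta_j|+\tfrac12\Vert[X_j,B_{j-1}]\Vert\ ,\qquad\Vert V_j^*G_j\Vert\le\tfrac18\Vert[X_j,[X_j,B_{j-1}]]\Vert\ .
\end{equation*}
Let $V_j$ and $G_j$ act pointwise in $\xi_1,\ldots,\xi_{j-1}$. Put $V^{(j)}\doteq V_j\cdots V_1$ and
\begin{equation*}
W_j\doteq\Big(B_j-\sum_{l\le j}\beta_l\xi_l\Big)V^{(j)}-V^{(j)}B_0\ .
\end{equation*}
Then $W_0=0$ and $W_j=V_jW_{j-1}+G_jV^{(j-1)}$. The cross term in $\Vert W_j\psi\Vert^2$ involves only $V_j^*G_j$, so
\begin{equation*}
\Vert W_j\Vert^2\le\big(\Vert W_{j-1}\Vert+\Vert V_j^*G_j\Vert\big)^2+\Vert G_j\Vert^2\ .
\end{equation*}
By induction, $\Vert W_n\Vert\le(\sum_j\Vert G_j\Vert^2)^{1/2}+\sum_j\Vert V_j^*G_j\Vert$.
\end{proof}

\subsection{Construction of the Decomposition}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\varepsilon_0$ be the expression in parentheses in (\ref{eps}). Both left-hand sides in the theorem are at most $2\Vert A\Vert$, so we may assume $|\Lambda|\le\sqrt N$. By Auerbach's lemma, applied to its self-adjoint part, $\mathcal E$ has a basis of self-adjoint $\Psi_1,\ldots,\Psi_k\in\B$ in which all elements of $\mathcal E\cap\B$ have coordinates of modulus at most $2$.\medskip

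\noindent\underline{Step 1: The instrument.} Let $\tilde\tau$ be generated by $\tilde\Gamma$ and set $Q_l(t)\doteq\tilde\tau_t(m_{\tilde\Psi_l})$. By Lemma \ref{lem LR}, (\ref{Dm}), (\ref{trunc}) and (\ref{Gamma}),
\begin{equation}
\D(Q_l(t))\lesssim1\ ,\qquad\Vert\tau_u(m_{\Psi_l})-Q_l(t)\Vert\lesssim N^{-1/2}+|u-t|\ .  \label{Q}
\end{equation}
Choose an integer $J\ge T\sqrt N$. Put $t_j\doteq jT/J$, $\Delta_0\doteq1$ and $\Delta_j\doteq T/J$ for $1\le j\le J$. Define
\begin{equation*}
Y_{l,0}\doteq Q_l(0)\ ,\qquad Y_{l,j}\doteq\frac{Q_l(t_j)-Q_l(t_{j-1})}{\Delta_j}\quad(j\ge1)\ ,\qquad X_{l,j}\doteq\sqrt{N\Delta_j}\,Y_{l,j}\ .
\end{equation*}
We use the instrument (\ref{K}) for the $X_{l,j}$, in lexicographic order.

We have $\partial_tQ_l(t)=N^{-1}\tilde\tau_t(U^{\Upsilon})$, where $\Upsilon_Z$ is the sum of $i[\tilde\Gamma_{Z'}(t),\tilde\Psi_{l,Z''}]$ over all intersecting sets $Z',Z''$ with union $Z$. A site of $Z$ lies in $Z'$ or in $Z''$, so
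\begin{equation*}
\Vert\Upsilon\Vert_0\le2\Vert\Gamma\Vert_1\Vert\Psi_l\Vert_0+2\Vert\Gamma\Vert_0\Vert\Psi_l\Vert_1\le4\ .
\end{equation*}
Since $|Z|\le2\sqrt N$, also $\Vert\Upsilon\Vert_1\le8\sqrt N$. Write $[\partial_tQ_l(t),B]=N^{-1}\tilde\tau_t([U^\Upsilon,\tilde\tau_t^{-1}(B)])$, apply Lemma \ref{lem LR} (i)--(ii), and average over $[t_{j-1},t_j]$. This gives
\begin{equation*}
\Vert[Y_{l,j},B]\Vert\lesssim N^{-1}\D_1(B)\ ,\qquad\D_1([Y_{l,j},B])\lesssim N^{-1/2}\D(B)\ .
\end{equation*}
For $j=0$ these bounds follow directly from Lemma \ref{lem LR} (i). Consequently,
\begin{equation}
\Vert[X_{l,j},B]\Vert\lesssim\sqrt{\Delta_j/N}\;\D(B)\ ,\qquad\Vert[X_{l,j},[X_{l,j},B]]\Vert\lesssim\Delta_jN^{-1/2}\,\D(B)\ .  \label{X}
\end{equation}
Note that $\sum_{l,j}\Delta_j=k(1+T)$ does not depend on $J$.\medskip

\noindent\underline{Step 2: Disturbance.} Lemma \ref{lem meas} with $\beta=0$ and (\ref{X}) give $\Vert BV-VB\Vert\lesssim kN^{-1/2}\D(B)$. Take $B=\tilde\tau_t(A)$. Then $\D(B)\lesssim\D(A)$ and $\Vert B-\tau_t(A)\Vert\lesssim N^{-1/2}\D(A)$, so
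\begin{equation}
\Vert V\tau_t(A)-\tau_t(A)V\Vert\lesssim kN^{-1/2}\D(A)\ .  \label{disturb}
\end{equation}

\noindent\underline{Step 3: Accuracy.} Fix $l$ and $j$. Apply Lemma \ref{lem meas} with $B_0=0$, with $\beta_{l,j'}=\sqrt{\Delta_{j'}/N}$ for $j'\le j$, and with all other coefficients zero. Each partial sum in the lemma is then $0$ or some $Q_l(t_{j'})$, and the last one is $Q_l(t_j)$. By (\ref{Q}) and (\ref{X}),
\begin{equation*}
\Vert(Q_l(t_j)-\beta\cdot\xi)V\Vert\lesssim kN^{-1/2}\ .
\end{equation*}
Set $z^\xi_{l,u}\doteq\beta\cdot\xi$ when $t_j$ is the last grid point not exceeding $u$. By (\ref{Q}), $\Vert(\tau_u(m_{\Psi_l})-z^\xi_{l,u})V\Vert\lesssim kN^{-1/2}$.

Fix a finite ordered $N^{-1/2}$-net of $\mathcal E\cap\B$. For $\Psi\in\B$, let $\sum_l\lambda_l(\Psi)\Psi_l$ be the first point of the net nearest to $\Psi$, and put $z_u^\xi(\Psi)\doteq\sum_l\lambda_l(\Psi)z_{l,u}^\xi$. Then
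\begin{equation*}
\Vert(\tau_u(m_\Psi)-z^\xi_u(\Psi))V\Vert\lesssim k^2N^{-1/2}+\mathrm{dist}(\Psi,\mathcal E\cap\B)\ .
\end{equation*}
By (\ref{cond}) and Minkowski's inequality, for every state $\rho$,
\begin{equation}
\Big(\int\mathcal R(\rho_\xi,z^\xi)^2\,\mathbb P_\rho(\dd\xi)\Big)^{1/2}\lesssim\varepsilon_0\ .  \label{accur}
\end{equation}

\noindent\underline{Step 4: Self-consistency.} By Proposition \ref{prop self}, the fields $\zeta^\omega$ form a compact subset of $L^1(\nu)$. Choose a finite list of states whose fields are $N^{-1/2}$-dense in it. Let $\omega_\xi$ be the first state of the list that minimizes $\Vert\zeta^\omega-z^\xi\Vert_{L^1(\nu)}$. This choice is measurable and involves no initial state. For any state $\rho$, (\ref{triangle}) gives
\begin{align*}
\mathcal R(\rho_\xi,\zeta^{\omega_\xi})&\le\mathcal R(\rho_\xi,z^\xi)+\Vert\zeta^{\rho_\xi}-z^\xi\Vert_{L^1(\nu)}+N^{-1/2}\\
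&\le2\mathcal R(\rho_\xi,z^\xi)+\mathcal R(\rho_\xi,\zeta^{\rho_\xi})+N^{-1/2}\ .
\end{align*}
Proposition \ref{prop state} (i) and (iii) therefore imply, both for $\omega=\rho_\xi$ and for $\omega=\omega_\xi$,
\begin{equation*}
\Vert\tau_t(A)-\sigma_t^\omega(A)\Vert_{\rho_\xi}\lesssim\D(A)\big(N^{-1/2}+\mathcal R(\rho_\xi,z^\xi)\big)\ .
\end{equation*}
Take the $L^2(\mathbb P_\rho)$ norm and use (\ref{cond}), (\ref{accur}), (\ref{disturb}) and (\ref{Dm}). The first choice of $\omega$ gives (ii). The second gives (i), after taking the supremum over $\rho$.

If $\m$ has rank at most $k$, the integral in (\ref{eps}) vanishes for a suitable $\mathcal E$. In general, tightness of $\nu$ makes it arbitrarily small when $\mathcal E$ is spanned by a fine net of a large compact set and its adjoints. Letting $\mathcal E$ grow slowly enough with $L$ gives $\varepsilon\to0$.
\end{proof}

\subsection{Lower Bounds\label{sec lower}}

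Suppose that an instrument satisfies (\ref{weak}). Taking $t=0$ and all states $\rho$ gives
\begin{equation}
\Vert VA-AV\Vert\le\varepsilon|\Lambda|\Vert A\Vert\ ,\qquad A\in\U_\Lambda\ .  \label{zero}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm sharp} (i)]
Let $\rho$ be the state given by the vacuum $\Omega$, and put $\varphi\doteq N^{-1}\sum_xb_x^*\Omega$. The Hamiltonian (\ref{BCS}) annihilates $\Omega$ and $b_0^*\Omega-\varphi$, and it maps $\varphi$ to $-\varphi$. Thus $\tau_t(b_0)\Omega=0$ and $\tau_t(b_0^*)\Omega=b_0^*\Omega+(\e^{-it}-1)\varphi$. With $P\doteq b_0b_0^*$ we get
\begin{equation*}
\Vert P\tau_t(b_0^*)\Omega\Vert=2|\sin(t/2)|\sqrt{N-1}/N\ .
\end{equation*}
The approximating interactions are on-site, and $P$ is a minimal projection of $\U_{\{0\}}$. Hence $P\sigma_t^{\omega_\xi}(b_0^*)P=f(\xi)P$ for a scalar function $f$. Using $P\Omega=\Omega$, (\ref{weak}) once and (\ref{zero}) twice, we find
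\begin{equation*}
\Vert VP\tau_t(b_0^*)\Omega-fPV\Omega\Vert\le3\varepsilon\ ,\qquad\Vert VP\tau_t(b_0)\Omega-\bar fPV\Omega\Vert\le3\varepsilon\ .
\end{equation*}
The vectors $fPV\Omega$ and $\bar fPV\Omega$ have the same norm, so $\Vert P\tau_t(b_0^*)\Omega\Vert\le6\varepsilon$.
\end{proof}

For the other two examples, write $a_x\doteq a_{x,\uparrow}$, $n_x\doteq a_x^*a_x$, $\mathsf z_x\doteq1-2n_x$ and $\mathsf x_x\doteq i(a_x+a_x^*)(a_{x,\downarrow}+a_{x,\downarrow}^*)$. The even elements $\mathsf x_x,\mathsf z_x$ satisfy the relations of Pauli matrices.\medskip

\begin{proof}[Proof of Theorem \ref{thm sharp} (ii)]
Choose $r$ with $\sqrt N\le2^r<2\sqrt N$, and disjoint sets $Z\ni y$ and $Z'\ni y'$ of $2^r$ sites in $\Lambda_L$. Let $\mathcal K$ be the subspace on which $\mathsf z_x=1$ for all $x\neq y,y'$. On $\mathcal K$, a circuit of $r$ layers of disjoint CNOT gates $\exp(i\pi(1-\mathsf z_x)(1-\mathsf x_{x'})/4)$ copies the value of $\mathsf z_y$ to all of $Z$ and that of $\mathsf z_{y'}$ to all of $Z'$. Each layer is generated by a short-range interaction of norm $2\pi$.

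Run this circuit, then the Hamiltonian $\frac\pi4\,4^{-r}\sum_{x\in Z,x'\in Z'}\mathsf z_x\mathsf z_{x'}$, and then the inverse circuit. The middle Hamiltonian comes from a model of rank two and norm at most $\pi$, since $4^r\ge N$. Give each step one unit of time and a continuous time profile that has integral $1$, takes values in $[0,2]$ and vanishes at both ends. This defines $\m$ on $[0,T]$, with $T=2r+1\le\log_2N+3$.

On $\mathcal K$ the propagator equals $\exp(-i\pi\mathsf z_y\mathsf z_{y'}/4)$, so $\tau_T(\mathsf x_y)=-i\mathsf x_y\mathsf z_y\mathsf z_{y'}$ there. Let $\rho$ be given by a unit vector $\psi\in\mathcal K$ with $\mathsf x_{y'}\psi=\psi$. Then $\Vert(\mathsf x_{y'}-1)\tau_T(\mathsf x_y)\psi\Vert=2$. On the other hand, no approximating interaction couples $Z$ to its complement, so $\sigma_T^{\omega_\xi}(\mathsf x_y)$ commutes with $\mathsf x_{y'}$. Applying $V$ and using (\ref{weak}) and (\ref{zero}) twice each, we bound the same norm by $4\varepsilon$.
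\end{proof}

The last example correlates a few sites with many weak order parameters. This idea is borrowed from fingerprinting lower bounds in differential privacy \cite{BUV}.\medskip

\begin{proof}[Proof of Theorem \ref{thm sharp} (iii)]
For each $r\in\mathbb N$, with $R\doteq2^r$, reserve a site $x$, sites $y_1,\ldots,y_R$, and blocks $Z_1,\ldots,Z_R$ of $R$ sites each. All these sites are distinct, also for different $r$, and are allotted in order of increasing sup-norm. The $r$-th group then lies in $\Lambda_L$ whenever $N\ge4R^2$. Let $O$ be an orthogonal $R\times R$ matrix with entries $\pm R^{-1/2}$, and put $s_j\doteq R^{-1}\sum_{w\in Z_j}\mathsf z_w$.

Let $\Psi_l\in\B$ be the on-site interaction with total energy $R^{3/2}(Os)_l$. Let $\Psi_l'\in\B$ consist of the single term $n_x\mathsf z_{y_l}/2$. Our model has only the component
\begin{equation*}
\mathfrak a_2\doteq\sum_r\frac1{r^2R}\sum_{l=1}^R\big(\delta_{(\Psi_l,\Psi_l')}+\delta_{(\Psi_l',\Psi_l)}\big)\ .
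\end{equation*}
Fix a large $r$, take the smallest $L$ with $N\ge R^{5/2}$, and put
\begin{equation*}
\beta\doteq\frac{R^{3/2}}{r^2N}\le\frac1R\ ,\qquad h(s)\doteq\frac\beta R\sum_l\mathsf z_{y_l}(Os)_l\ .
\end{equation*}
The $r$-th group contributes $n_xh(s)$ to the Hamiltonian. All terms of the model commute, so the order parameters are conserved and
\begin{equation*}
\tau_1(a_x)=\e^{-ih(s)}a_x\ ,\qquad\sigma_1^{\omega_\xi}(a_x)=\e^{-ih(\bar s)}a_x\ ,\qquad\bar s_j(\xi)\doteq\omega_\xi(s_j)\in[-1,1]\ .
\end{equation*}
By the Cauchy--Schwarz inequality, $h(s)$ and $h(\bar s)$ have norm at most $\beta$.

For $\eta\in\{\pm1\}^R$, let $e_l(\eta)\in\{\pm1\}$ be a sign of $(O\eta)_l$. Let $\psi_\eta$ be the occupation-number vector with $n_x=1$, $s_j=\eta_j$, $\mathsf z_{y_l}=e_l(\eta)$ and all other modes empty. Take for $\rho$ the uniform mixture of the $\psi_\eta$. Let $\mathbb E$ refer to the law $2^{-R}\Vert K_\xi\psi_\eta\Vert^2\dd\xi$ of $(\eta,\xi)$. Then $\rho(h(s))=\beta\kappa$, where $\kappa\doteq\mathbb E|(O\eta)_1|\to\sqrt{2/\pi}$ as $r\to\infty$, by the central limit theorem.

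We have $\rho(\e^{-ih(s)})=\rho((Va_x)^*V\tau_1(a_x))$. By (\ref{weak}) and (\ref{zero}), this is within $2\varepsilon$ of $\rho(V^*\e^{-ih(\bar s)}n_xV)$, and hence within $3\varepsilon$ of $\rho(V^*\e^{-ih(\bar s)}V)$. Taking imaginary parts gives
\begin{equation*}
\beta\kappa\le\rho(V^*h(\bar s)V)+3\varepsilon+\beta^3\le\frac\beta R\,\mathbb E[e\cdot O\bar s]+4\varepsilon+\beta^3\ .
\end{equation*}
In the second step we moved each $\mathsf z_{y_l}$ through $V$, at a total cost $\beta\sqrt R\,\varepsilon\le\varepsilon$. Since $\mathbb E|e-\kappa O\eta|^2=R(1-\kappa^2)$ and $|\bar s|^2\le R$,
\begin{equation*}
\mathbb E[e\cdot O\bar s]\le\kappa\,\mathbb E[\eta\cdot\bar s]+R\sqrt{1-\kappa^2}\ .
\end{equation*}
Reversing $\eta_j$ changes $\psi_\eta$ by a unitary supported on at most $2R$ sites. By (\ref{zero}), it changes the conditional mean of $\bar s_j$ given $\eta$ by at most $4R\varepsilon$. Thus $\mathbb E[\eta_j\bar s_j]\le2R\varepsilon$. Collecting these bounds and using $\beta R\le1$, we obtain
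\begin{equation*}
\beta\big(\kappa-\sqrt{1-\kappa^2}-\beta^2\big)\le6\varepsilon\ .
\end{equation*}
The factor in parentheses has a positive limit, because $2/\pi>1/2$. Finally $N\le3^dR^{5/2}$, so $\beta$ is bounded below by a positive multiple of $N^{-2/5}(\ln N)^{-2}$.
\end{proof}

\subsection{Space Averages and the Thermodynamic Limit}

By (\ref{basic}), $\Vert[M_L(B),B']\Vert\le N^{-1}|Z|\Vert B\Vert\D_1(B')$ for $B\in\U_Z\cap\U^+$ and local $B'$. For local $A$, the numbers $\D_1(M_L(A))$ and $\D_1(\tau^L_t(A))$ are bounded in $L$. By density, for all $B\in\U^+$ and $A\in\U$,
\begin{equation}
[M_L(B),A]\to0\ ,\qquad[M_L(B),M_L(A)]\to0\ ,\qquad[M_L(B),\tau_t^L(A)]\to0  \label{central}
\end{equation}
in norm. We also have, for $\Psi\in\W_1$ and self-adjoint $\Theta\in C([0,T];\W_1)$,
\begin{equation}
\big\Vert\tau_t^{L,\Theta}(m_\Psi^L)-M_L\big(\tau_t^{\infty,\Theta}(m_\Psi^\infty)\big)\big\Vert\to0\ .  \label{avg}
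\end{equation}
Indeed, $\Vert m_\Psi^L-M_L(m_\Psi^\infty)\Vert\le N^{-1}\sum_{x\in\Lambda_L}\sum_{Z\ni x,\,Z\nsubseteq\Lambda_L}\Vert\Psi_Z\Vert$, which tends to zero. Moreover, $\alpha_{-x}\circ\tau_t^{L,\Theta}\circ\alpha_x$ is the dynamics in $\Lambda_L-x$. This set contains any given box for all but a vanishing fraction of the sites $x\in\Lambda_L$, so (\ref{avg}) follows from Lemma \ref{lem LR} (iv).\medskip

\begin{proof}[Proof of Theorem \ref{thm limit}]
We may take $A$ local. Put $D_L\doteq\tau_t^L(A)-f_L$ and $\delta\doteq\limsup_L\Vert D_L\Vert$. Consider the quotient $C^*$-algebra $\ell^\infty(\mathbb N;\U)/c_0(\mathbb N;\U)$. By (\ref{central}), the classes of $(D_L^*D_L)$ and of $(M_L(B))$, $B\in\U^+$, generate a commutative unital $C^*$-subalgebra. Choose a character $\chi$ of it with value $\delta^2$ on $(D_L^*D_L)$. Then $B\mapsto\chi((M_L(B)))$ is a translation-invariant state on $\U^+$. Let $\omega\in E_1$ be its even extension.

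Take a dense sequence $(B_j)$ in the unit ball of $\U^+$, and write $|Y|^2\doteq Y^*Y$. The character $\chi$ vanishes on the class of
\begin{equation*}
R_L\doteq|D_L^*D_L-\delta^2|^2+\sum_j2^{-j}|M_L(B_j)-\omega(B_j)|^2\ge0\ .
\end{equation*}
So this class is not invertible, and $\liminf_L\min\mathrm{spec}(R_L)=0$. Along a subsequence there are therefore states $\rho_L$ with
\begin{equation*}
\Vert D_L\Vert_{\rho_L}\to\delta\qquad\text{and}\qquad\Vert M_L(B)-\omega(B)\Vert_{\rho_L}\to0\quad(B\in\U^+)\ .
\end{equation*}
As in (\ref{telescope}), it follows that $\Vert f_L-f(\omega)\Vert_{\rho_L}\to0$.

Let $\zeta\doteq\zeta^{\infty,\omega}$. By (\ref{avg}) and (\ref{self}), $\Vert\sigma_u^{L,\zeta}(m_\Psi^L)-\zeta_u(\Psi)\Vert_{\rho_L}\to0$ for all $u$ and $\Psi\in\W_1$. Dominated convergence and Proposition \ref{prop state} (i)--(ii) give $\Vert\tau_t^L(A)-\sigma_t^{L,\zeta}(A)\Vert_{\rho_L}\to0$. Since $\sigma_t^{L,\zeta}(A)\to\sigma_t^{\infty,\omega}(A)$ in norm, we conclude that $\delta\le\Vert\sigma_t^{\infty,\omega}(A)-f(\omega)\Vert$.
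\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rep}]
\underline{Sufficiency:} Under either condition on the averages, $\pi(f_L)$ converges in the corresponding topology for every polynomial $f$. Theorem \ref{thm limit} with $A=0$ gives $\limsup_L\Vert f_L\Vert\le\Vert f\Vert$. Hence $\Pi$ is well defined and contractive. Approximating $\mathfrak T_t(A)$ by polynomials and using Theorem \ref{thm limit} again, we obtain (\ref{limit}). The convergence is uniform in $t$, because $\Vert\partial_t\tau_t^L(A)\Vert\le\D_1(A)$ for local $A$. By (\ref{central}), $f\mapsto f_L$ preserves products and adjoints up to null sequences. So $\Pi$ is a representation when the convergence is strong.

\underline{Necessity:} Let $B\in\U_Z\cap\U^+$ be self-adjoint, with $Z$ finite. Let $\Psi\in\W_1$ have the terms $\Psi_{Z+x}\doteq\alpha_x(B)$, so that $\Vert m^L_\Psi-M_L(B)\Vert\to0$. The Hamiltonians $H_L\doteq N(m_\Psi^L)^{n+1}$ come from a model in $\M_1$. For $A\doteq a_{0,\mathrm s}$, Lemma \ref{lem LR} (i) and (\ref{Gamma}) bound $\Vert[H_L,[H_L,A]]\Vert$ uniformly in $L$. Hence $t^{-1}(\tau_t^L(A)-A)\to i[H_L,A]$ as $t\downarrow0$, uniformly in $L$. So $\pi([H_L,A])$ converges in the topology under consideration. By (\ref{central}),
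\begin{equation*}
[H_L,A]=(n+1)\,G\,M_L(B)^n+o(1)\ ,\qquad G\doteq\sum_x[\alpha_x(B),A]\ .
\end{equation*}
Suppose that $G\ne0$. It lies in a local algebra, which is a full matrix algebra, so $\sum_jG_j'GG_j''=1$ for finitely many local $G_j',G_j''$. By (\ref{central}) again, $\pi(M_L(B)^n)$ converges. If $G=0$, apply this to $B+\lambda a_{0,\mathrm s}^*a_{0,\mathrm s}$, for which $G=-\lambda A$, and let $\lambda\to0$.

The case $n=1$, linearity and density give the condition in (ii). Polarization, (\ref{central}) and density give the condition in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor per}]
We use two facts from \cite[Theorem 5.1, Corollary 5.5 and proof of Theorem 4.3]{BP}. First, the GNS representation $\pi_\rho$ of a periodic state is the direct integral of the GNS representations $\pi_{\hat\rho}$ of its ergodic components, with respect to a probability measure $\mu_\rho$. Second, in $\pi_{\hat\rho}$ the average of $\alpha_x(B)$, $B\in\U^+$, over the periods $x\in\Lambda_L$ converges strongly to $\hat\rho(B)$.

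Let $\omega_{\hat\rho}\in E_1$ be the average of $\hat\rho\circ\alpha_x$ over one period cell. Then $\pi_{\hat\rho}(M_L(B))\to\omega_{\hat\rho}(B)$ strongly. By dominated convergence, Theorem \ref{thm rep} (ii) applies, with
\begin{equation*}
\Pi(f)=\int^\oplus\pi_{\hat\rho}\big(f(\omega_{\hat\rho})\big)\,\mu_\rho(\dd\hat\rho)\ .
\end{equation*}
The limit in \cite[Theorem 4.3]{BP} has the fibers $\pi_{\hat\rho}(\sigma_t^{\infty,\zeta}(A))$, where $\zeta_t(\Psi)$ is the value of $\hat\rho\circ\sigma_t^{\infty,\zeta}$ on the cell average of $m_\Psi^\infty$. As $\sigma_t^{\infty,\zeta}$ commutes with translations, this is Equation (\ref{self}) for $\omega_{\hat\rho}$. By uniqueness, that limit equals $\Pi(\mathfrak T_t(A))$.
\end{proof}

\end{document}
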